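\documentclass{amsart}

\usepackage{amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of the round-point dichotomy]{A short proof of the round-point dichotomy for spacelike curves with a convex projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Ma proved that under curve shortening flow in a pseudo-Euclidean space, a closed spacelike curve with a one-to-one convex projection either has tangent directions accumulating on the null cone or shrinks to a round point, with an exponential rate after rescaling. Their proof rests on a dichotomy for planar weighted flows. We give short proofs of both theorems in full. The planar dichotomy follows from a one-variable maximum principle for Hamilton's isoperimetric ratio and one explicit barrier. Planarity of the limit follows from a linear equation in polar coordinates, so that neither a lower curvature bound nor a torsion estimate is needed.
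\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Notations}

Under the curve shortening flow (CSF), a closed convex plane curve contracts to a point and becomes round. This is the theorem of Gage and Hamilton \cite{GH86}, which Grayson \cite{Gra87} extended to embedded curves. Later proofs by Hamilton \cite{Ham95} and by Andrews and Bryan \cite{AB11} use isoperimetric quantities that keep the enclosed region from becoming thin.

In higher codimension, one can replace convexity by the existence of a one-to-one convex projection onto a plane, a condition studied in \cite{Hat15,MB20}. Sun proved that in Euclidean space such a curve shrinks to a point \cite{Sun24}. He then showed that the point is round, first under a symmetry assumption \cite{Sun25a} and then in general \cite{Sun25b}. In pseudo-Euclidean space, Andrews and Zhou \cite{AZ26} obtained round points under the hypothesis of spacelike convexity. Hu and Ma \cite{HM26} assumed only a convex projection. They proved that a round point forms unless the tangents degenerate to null directions, and they showed by examples that this degeneration occurs. For noncompact curves, see \cite{Mra26,VZ26}.

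The purpose of this paper is to give simpler proofs of the two main theorems of \cite{HM26}.

Let $\Gamma(u,t)$ solve the CSF $\Gamma_t=\Gamma_{ss}$ on $S^1\times[0,T)$ with $T<\infty$. For any point $p$, the rescaled curve
\begin{equation}\label{rescaling}
\gamma(u,\sigma)=\frac{\Gamma(u,t)-p}{\sqrt{2(T-t)}},\qquad \sigma=-\frac12\log\frac{T-t}{T},
\end{equation}
solves the \emph{normalized flow} (NF) $\gamma_\sigma=\gamma_{ss}+\gamma$. Following \cite{HM26}, we call $\gamma_\sigma=a\gamma_{ss}+\gamma$ the \emph{weighted normalized flow} with weight $a=a(u,\sigma)>0$.

\medskip
\noindent\textbf{Basic notations.}

The space $\mathbb R^{n+2,k}$, where $n,k\ge0$, carries the standard form $\langle\cdot,\cdot\rangle$ with $n+2$ positive and $k$ negative signs. We split it as $\mathbb R^2\times\mathbb R^{n,k}$ and write $\Gamma=(X,Z)$, so that $X=(x,y)$ is the projection to the $xy$-plane. A curve is spacelike if $\langle\Gamma_u,\Gamma_u\rangle>0$, and then $\partial_s=\langle\Gamma_u,\Gamma_u\rangle^{-1/2}\partial_u$.

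The symbol $|\cdot|$ always denotes the Euclidean norm in the fixed coordinates, and all function norms are built from it. The open disc of radius $R$ about $0\in\mathbb R^2$ is $B_R$. The curvature of a plane curve is $\kappa$. A \emph{convex curve} is the boundary of a compact convex set with interior. An \emph{oval} is a smooth regular closed plane curve with nowhere vanishing curvature and turning number $\pm1$; ovals are embedded and convex. Positive constants $c,C$ do not depend on time and may change from line to line.

\medskip
\noindent\textbf{Main results.}
Both statements are due to Hu and Ma \cite[Theorems 1.1 and 1.2]{HM26}. The first is proved in Sections~\ref{sec:chords}--\ref{sec:planar}.

\begin{theorem}\label{thm:planar}
Let $\gamma:S^1\times[0,\infty)\to\mathbb R^2$ be a smooth solution of $\gamma_\sigma=a\gamma_{ss}+\gamma$ with $0<a_0\le a\le a_1<\infty$. Suppose that each $\gamma(\cdot,\sigma)$ is embedded, has $\kappa\geq0$, and encloses the origin. Then one of the following holds.

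(1) For some $A_*>0$, the enclosed area exceeds $A_*e^{2\sigma}$ for all $\sigma$.

(2) For some $0<r_0<R_0$, all the curves lie in $B_{R_0}\setminus B_{r_0}$.
\end{theorem}

The second is proved in Sections~\ref{sec:projection}--\ref{sec:round} and Appendix~\ref{app:rate}.

\begin{theorem}\label{thm:space}
Let $\Gamma=(X,Z):S^1\times[0,T)\to\mathbb R^{n+2,k}$ be a smooth spacelike CSF with maximal time $T$, and let $X(\cdot,0)$ map $S^1$ bijectively onto a convex curve. Then $T$ is finite and precisely one of the following holds.

(1) $\limsup_{t\uparrow T}\max_{S^1}|\Gamma_s|=\infty$.

(2) The curve shrinks to a point $p$, and the rescaled curve \eqref{rescaling} converges smoothly to the unit circle $C_\infty$ about the origin in a fixed spacelike plane. Moreover, there are diffeomorphisms $\varphi_\sigma$ of $S^1$ and constants $C_m$ such that, for all large $\sigma$,
\begin{equation}\label{rate}
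\|\gamma(\varphi_\sigma(\cdot),\sigma)-C_\infty\|_{C^m(S^1)}\le C_me^{-2\sigma},\qquad m=0,1,2,\dots
\end{equation}
\end{theorem}

The initial projection need not be regular or strictly convex. When $k=0$, alternative (1) is impossible, so Theorem~\ref{thm:space} contains the round-point theorems of \cite{Sun25b} and \cite{GH86}. We use neither.

\medskip
\noindent\textbf{Methodology.}
Two observations account for most of the simplification.

The first concerns the plane. Let a chord of length $\ell$ cut a convex domain into areas $A_-$ and $A_+$. The ratio $\ell^2(A_-^{-1}+A_+^{-1})$ is the one used by Hamilton \cite{Ham95} for the unweighted flow, restricted here to straight cuts. By sliding the chord parallel to itself, we show that a small lower bound for this ratio is preserved for every weight between $a_0$ and $a_1$. This bounds the diameter in terms of the area. Together with one explicit barrier, it replaces the avoidance principle, the comparison solutions and the strip-area argument of \cite[Sections 2--4]{HM26}.

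The second concerns the transverse directions. In the polar angle of the projection, $h=Z/|X|$ satisfies $h_\sigma=\alpha(h_{\theta\theta}+h)$. This equation and its energy appear in \cite[Appendix C]{HM26}, where they give a rate after convergence has been proved. We observe that boundedness of $h$ alone forces convergence to a single plane. This replaces the curvature lower bound and the torsion analysis of \cite[Section 7 and Appendix B]{HM26}. It also means that a bound on the slopes of tangents suffices, in place of the monotonicity of the inclination of chords and osculating planes.

The remaining ideas are known. The Sturmian argument for convexity is Sun's \cite{Sun24}. Tilting the projection, reducing to a weighted planar flow, obtaining regularity from Nash and Schauder estimates, and recognizing the circle by Gage's inequality all follow \cite{HM26}. The comparison of Fourier modes in Appendix~\ref{app:rate} is an easy case of a standard argument; see \cite{MZ98}.

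No result of \cite{HM26} or of Sun is assumed. Apart from textbook facts, we quote the Sturmian theorem (Theorem~\ref{sturm}), Gage's inequality (Theorem~\ref{gage}) and two linear interior estimates (Appendix~\ref{app:interior}). All of these are also used in \cite{HM26}.

\section{Chords and Barriers}\label{sec:chords}

A \emph{weighted convex flow} is a smooth family $X:S^1\times[t_0,T)\to\mathbb R^2$ of embedded convex curves with inward normal velocity $a\kappa$, where $0<a_0\le a\le a_1$. The enclosed compact domains $K_t$ decrease with $t$. Their area satisfies $A'=-\int a\kappa\,ds$, so
\begin{equation}\label{area}
-2\pi a_1\le A'(t)\le-2\pi a_0 .
\end{equation}
A \emph{chord} is the intersection of $K_t$ with a line through its interior. We write $\ell$ for its length and $A_\pm$ for the areas on its two sides.

\begin{lemma}\label{chord}
For every weighted convex flow there is $\varepsilon>0$ such that all chords, at all times, satisfy
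\begin{equation}\label{chord-ineq}
\ell^2>\varepsilon\,\frac{A_-A_+}{A}.
\end{equation}
Consequently $(\diam K_t)^2\le16A(t)/\varepsilon$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon\le a_0/a_1\le 1$, and call a chord \emph{short} if it violates \eqref{chord-ineq}. A short chord has $A_\pm\ge\ell^2$. An arc that turns by at most $\pi/2$ lies in the disc having its chord as a diameter, so it cuts off an area less than $\ell^2$. Hence both arcs determined by a short chord turn by more than $\pi/2$.

On a compact interval $[t_0,t_1]$, smoothness and embeddedness therefore give a lower bound $d(t_1)>0$, independent of $\varepsilon$, for the lengths of short chords. Choose $\varepsilon$ so that also $\varepsilon A(t_0)<d(t_0)^2$. Then no chord is short at time $t_0$. The short chords with $t\le t_1$ form a compact set, since they have $A_\pm\ge d(t_1)^2$. So if \eqref{chord-ineq} ever fails, it fails at a first time $t_*>t_0$.

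Rotate so that a short chord at time $t_*$ lies on the line $x=x_*$. Regard $\ell$ and $A_\pm$ as smooth functions of $(x,t)$ for the nearby vertical chords, with $A_-$ on the left, and put $W=\ell^2-\varepsilon A_-A_+/A$. At $(x_*,t_*)$ we have
\[
W=W_x=0,\qquad W_{xx}\ge0,\qquad W_t\le0 .
\]
Since $\partial_xA_\pm=\mp\ell$,
\[
W_x=\ell\Big(2\ell_x-\varepsilon\frac{A_+-A_-}{A}\Big).
\]
The bracket vanishes at $(x_*,t_*)$, so $W_{xx}\geq0$ gives $\ell_{xx}\ge-\varepsilon\ell/A$ there.

Write $\ell=y^+-y^-$, where the upper graph $y^+$ is concave and the lower graph $y^-$ is convex. Each satisfies $y_t=ay_{xx}/(1+y_x^2)$. Thus $y^+_t\ge a_1y^+_{xx}$ and $y^-_t\le a_1y^-_{xx}$, and at $(x_*,t_*)$
\[
\ell_t\ge a_1\ell_{xx}\ge-a_1\varepsilon\ell/A .
\]
Also, $-\partial_tA_\pm$ is the integral of $a\kappa$ over the corresponding arc, which is at least $\pi a_0/2$. Using $A_-^2+A_+^2\ge2A_-A_+$ and then $W=0$, we get
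\begin{align*}
W_t&=2\ell\ell_t-\varepsilon\,\frac{A_+^2\,\partial_tA_-+A_-^2\,\partial_tA_+}{A^2}\\
&\ge-2a_1\varepsilon\frac{\ell^2}{A}+\pi a_0\varepsilon\frac{A_-A_+}{A^2}
=(\pi a_0-2a_1\varepsilon)\frac{\ell^2}{A}>0 .
\end{align*}
This contradiction proves \eqref{chord-ineq}.

Finally, take two points of $K_t$ at distance $D=\diam K_t$, and the area-bisecting chord perpendicular to the line through them. This chord has $\ell^2>\varepsilon A/4$. With the two points it spans two triangles in $K_t$ of total area $\ell D/2$. Hence $D^2\le4A^2/\ell^2\le16A/\varepsilon$.
\end{proof}

\begin{lemma}\label{barrier}
Consider a weighted convex flow with $T<\infty$ and $0\in K_t$ for all $t$. If $K_\tau\subset B_{R\sqrt{T-\tau}}$ at some time $\tau$, then $B_{c\sqrt{T-\tau}}\subset K_\tau$, where $c>0$ depends only on $R$ and $a_0$.
\end{lemma}

\begin{proof}
By a time shift and a parabolic rescaling, assume $\tau=0$ and $T=1$. Reparametrize so that $X_t=aX_{ss}$. Put
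\[
\lambda=8R/a_0,\qquad G=\lambda^{-1}e^{\lambda(y+2Rt-3R)},\qquad F=x+G .
\]
On $K_t$ we have $\lambda G\le1$. At a maximum point of $F$ on $\partial K_t$ we have $x_s=-\lambda Gy_s$, and hence $y_s^2\ge1/2$. At that point
\[
F_t\le F_t-aF_{ss}=\lambda G\,(2R-a\lambda y_s^2)<0 .
\]
So $\max_{\partial K_t}F$ is nonincreasing. It equals $\max_{K_t}F$, because $F$ increases with $x$. Evaluating $F$ at the origin and letting $t\to1$ gives
\[
\lambda^{-1}e^{-\lambda R}\le\max_{K_0}x+\lambda^{-1}e^{-2\lambda R}.
\]
The direction of the $x$-axis is arbitrary. Thus the support function of $K_0$ is everywhere at least $c=\lambda^{-1}(e^{-\lambda R}-e^{-2\lambda R})$.
\end{proof}

\section{Proof of Theorem \ref{thm:planar}}\label{sec:planar}

\begin{proposition}\label{annulus}
Suppose a weighted convex flow has $T<\infty$, $0\in K_t$ for all $t$, and $A(t)\to0$ as $t\to T$. Then
\[
B_{c\sqrt{T-t}}\subset K_t\subset B_{C\sqrt{T-t}}\qquad(t_0\le t<T).
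\]
\end{proposition}

\begin{proof}
By \eqref{area}, $A(t)\le2\pi a_1(T-t)$. Lemma~\ref{chord} gives the second inclusion, and then Lemma~\ref{barrier} gives the first.
\end{proof}

Now let $\gamma$ be as in Theorem~\ref{thm:planar}. Put $t=(1-e^{-2\sigma})/2$ and $X=e^{-\sigma}\gamma$. Then $X$ is a weighted convex flow on $[0,T)$ with $T=1/2$, and $\gamma=X/\sqrt{2(T-t)}$ encloses the area $e^{2\sigma}A(t)$. The function $A(t)$ decreases strictly to a limit $A_*\geq 0$. If $A_*>0$ we have (1). If $A_*=0$, Proposition~\ref{annulus} gives (2). \qed

\section{Proof of Theorem \ref{thm:space}, part i: Convex projections and uniform bounds}\label{sec:projection}

\noindent\textbf{Step 1: Convexity and the slope bound.}

\begin{theorem}[Sturmian theorem \cite{Ang88,Mat82}]\label{sturm}
Let $f$ be a smooth solution of $f_t=b_2f_{uu}+b_1f_u+b_0f$ on $S^1\times[\tau,T)$, with smooth coefficients, $b_2>0$ and $f(\cdot,\tau)\not\equiv0$. The number of sign changes of $f(\cdot,t)$ is nonincreasing on $[\tau,T)$. For $t>\tau$ the number of zeros is finite and nonincreasing, and it drops as $t$ passes any time at which there is a multiple zero.
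\end{theorem}

\begin{lemma}\label{oval}
Let $P:\mathbb R^{n+2,k}\to\mathbb R^2$ be linear. If $P\Gamma(\cdot,\tau)$ maps $S^1$ bijectively onto a convex curve, then $P\Gamma(\cdot,t)$ is an oval for every $t\in(\tau,T)$.
\end{lemma}

\begin{proof}
Put $Y=P\Gamma$ and $f=v\cdot Y_u$, where $0\ne v\in\mathbb R^2$. Differentiating $Y_t=Y_{ss}$ in $u$, with $s$ the arclength of $\Gamma$, shows that Theorem~\ref{sturm} applies to $f$. By convexity, $f$ changes sign exactly twice at time $\tau$.

The times in $(\tau,T)$ with a multiple zero are isolated. At all other times $f$ has at most two zeros, and so exactly two, since it has mean zero. Hence the number of zeros never drops. So for every $t>\tau$ there are exactly two zeros, and both are simple.

Since the zeros are simple for every $v$, the vectors $Y_u$ and $Y_{uu}$ are everywhere independent. Since there are only two zeros, the turning number is $\pm1$.
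\end{proof}

Fix $t_0\in(0,T)$. By Lemma~\ref{oval}, $X(\cdot,t_0)$ is an oval, and this property is open in $C^2$. So there is $M>0$ such that $X+SZ$ is an oval at time $t_0$ for every linear map $S:\mathbb R^{n+k}\to\mathbb R^2$ of operator norm at most $1/M$. By Lemma~\ref{oval} again, $X_u+SZ_u\ne0$ for all $t\ge t_0$. As $S$ varies, $SZ_u$ fills the closed disc of radius $|Z_u|/M$. Therefore
\begin{equation}\label{slope}
|Z_u|\le M|X_u|\qquad(t_0\le t<T).
\end{equation}

The ovals $X(\cdot,t)$ move with inward normal velocity $a\kappa$, where
\[
a=|X_u|^2/\langle\Gamma_u,\Gamma_u\rangle .
\]
Let $K_t$ and $A(t)$ be their domains and areas. By \eqref{slope},
\[
a_0:=(1+M^2)^{-1}\le a\le|\Gamma_s|^2 .
\]
In particular $A'\le-2\pi a_0$, so $T<\infty$.

Unit tangents are unchanged by rescaling, so alternative (2) excludes alternative (1). From now on we assume that (1) fails, and we prove (2). Then $a$ is bounded above, and $X$ is a weighted convex flow on $[t_0,T)$.

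\medskip
\noindent\textbf{Step 2: The flow in polar coordinates.}

In this step we treat the CSF and the NF together, as $\Gamma_t=\Gamma_{ss}+\delta\Gamma$ with $\delta\in\{0,1\}$. Suppose that the polar angle $\theta$ of $X$ is a parameter on each curve. Put $\omega=(\cos\theta,\sin\theta)$ and
\[
r=|X|,\qquad\rho=1/r,\qquad h=Z/r,\qquad\text{so that}\qquad\Gamma=(\omega,h)/\rho .
\]
Differentiating the last expression gives
\begin{equation}\label{alpha}
\alpha:=\frac1{\langle\Gamma_\theta,\Gamma_\theta\rangle}
=\frac{\rho^4}{\rho^2+\rho_\theta^2+\langle\rho h_\theta-\rho_\theta h,\rho h_\theta-\rho_\theta h\rangle}.
\end{equation}

\begin{lemma}\label{polar}
With time derivatives taken at fixed $\theta$,
\begin{equation}\label{system}
\rho_t=\alpha(\rho_{\theta\theta}+\rho)-\delta\rho,\qquad h_t=\alpha(h_{\theta\theta}+h).
\end{equation}
\end{lemma}

\begin{proof}
A change of parameter adds a tangential velocity. So all coordinates $f$ of $\Gamma$ solve one equation $f_t=\alpha f_{\theta\theta}+\beta f_\theta+\delta f$, and so does $f=e^{\delta t}$. The quotients $\phi=f/r$ then solve one equation $\phi_t=\alpha\phi_{\theta\theta}+b_1\phi_\theta+b_0\phi$. Two of these quotients are $\cos\theta$ and $\sin\theta$, which forces $b_1=0$ and $b_0=\alpha$. The others are $e^{\delta t}\rho$ and the components of $h$.
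\end{proof}

\begin{lemma}\label{bounds}
Suppose that the projections are ovals enclosing a fixed disc $B_c$, that $|\Gamma|\le C$, and that \eqref{slope} and $a_0\le a\le a_1$ hold. Then $\rho$ and $\alpha$ lie between positive constants. Moreover, all derivatives of $\rho$ and $h$ are uniformly bounded away from the initial time.
\end{lemma}

\begin{proof}
The tangent line of $X$ has distance $r^2/|X_\theta|\ge c$ from the origin, so $c\le r\le|X_\theta|\le C^2/c$. Hence $\rho$ and $\alpha=a/|X_\theta|^2$ lie between positive constants. Since $|r_\theta|\le|X_\theta|$ and $|Z_\theta|\le M|X_\theta|$, both $U=(\rho,h)$ and $U_\theta$ are bounded. So $(U,U_\theta)$ stays in a compact set on which the numerator and denominator in \eqref{alpha} are positive. Apply Proposition~\ref{interior} to \eqref{system}.
\end{proof}

\noindent\textbf{Step 3: Contraction to a point.}

Each coordinate of $\Gamma$ solves $f_t=f_{ss}$. By the maximum principle, its range is an interval that shrinks with $t$. In particular $\Gamma$ is bounded.

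Suppose that $A(t)$ does not tend to zero. Then the convex set $\bigcap_tK_t$ contains a disc, which we center at the origin. By Lemma~\ref{bounds} with $\delta=0$, the pair $(\rho,h)$ extends smoothly to $t=T$ and defines a spacelike curve there. Short-time existence for the strictly parabolic system \eqref{system} continues it beyond $T$. Removing the tangential velocity, by solving an ordinary differential equation on $S^1$, continues $\Gamma$. This contradicts maximality, so $A(t)\to0$.

Put the origin of $\mathbb R^2$ in $\bigcap_tK_t$ and apply Proposition~\ref{annulus}. The oval $X(\cdot,t)$ has length at most $C\sqrt{T-t}$. By \eqref{slope}, the nested ranges of each coordinate of $\Gamma$ have length at most $C\sqrt{T-t}$. So there is a point $p$ with $|\Gamma-p|\le C\sqrt{T-t}$, and it projects to the origin.

The rescaled flow $\gamma$ of \eqref{rescaling} is thus bounded, and its projections enclose a fixed disc about the origin. The weight $a$ and the bound \eqref{slope} are scale invariant. Hence Lemma~\ref{bounds} applies to $\gamma$, with $\delta=1$ and time $\sigma$. From now on $\rho$, $h$ and $\alpha$ refer to $\gamma$.

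\section{Proof of Theorem \ref{thm:space}, part ii: The limit plane}\label{sec:plane}

\noindent\textbf{Step 4: Convergence of the transverse part.}

Sobolev's inequality, and H\"older's inequality for Fourier coefficients, give
\begin{equation}\label{interpolation}
\|f\|_{C^m}\le C_m\|f\|_{H^{m+1}}\le C_m\|f\|_{L^2}^{3/4}\|f\|_{H^{4m+4}}^{1/4}
\end{equation}
for smooth functions on $S^1$.

\begin{lemma}\label{flat}
Let $h_\sigma=\alpha(h_{\theta\theta}+h)$ on $S^1\times[\sigma_0,\infty)$, where $0<\alpha_0\le\alpha\le\alpha_1$ and $h(\cdot,\sigma)$ is uniformly bounded in each $C^m$. Then there is a linear map $\Lambda:\mathbb R^2\to\mathbb R^{n+k}$ such that
\[
\|h(\cdot,\sigma)-\Lambda\omega\|_{C^m}\le C_me^{-9\alpha_0\sigma/4}\qquad(m\ge0).
\]
\end{lemma}

\begin{proof}
Put $v=h_{\theta\theta}+h$ and $Q=\int(|h_\theta|^2-|h|^2)\,d\theta$. In terms of the Fourier coefficients of $h$,
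\[
Q=2\pi\sum_{j\in\mathbb Z}(j^2-1)|h_j|^2,\qquad
\|v\|_{L^2}^2=2\pi\sum_{j\in\mathbb Z}(j^2-1)^2|h_j|^2\ge\max\{3Q,-Q\}.
\]
Integration by parts gives
\[
Q'=-2\int\alpha|v|^2\,d\theta\le-2\alpha_0\max\{3Q,-Q\}.
\]
If $Q$ were ever negative, it would tend to $-\infty$. Since $Q$ is bounded, we conclude that $0\le Q\le Ce^{-6\alpha_0\sigma}$. As $h_\sigma=\alpha v$, it follows that
\[
\int_\tau^{\tau+1}\|h_\sigma\|_{L^2}\,d\sigma\le\big(\alpha_1Q(\tau)/2\big)^{1/2}\le Ce^{-3\alpha_0\tau}.
\]
Summing over unit intervals, we find a limit $h_\infty$ with $\|h-h_\infty\|_{L^2}\le Ce^{-3\alpha_0\sigma}$. It inherits the $C^m$ bounds of $h$, so \eqref{interpolation} gives convergence in $C^m$ at the stated rate. Finally, $\|v\|_{L^2}^2$ is integrable in time. Hence $h_\infty''+h_\infty=0$, that is, $h_\infty=\Lambda\omega$.
\end{proof}

By Step 3, the lemma applies to $\gamma$. So every subsequential limit of $\gamma=(\omega,h)/\rho$ lies in the same two-dimensional subspace
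\[
\Pi=\{(\xi,\Lambda\xi):\xi\in\mathbb R^2\}.
\]

\section{Proof of Theorem \ref{thm:space}, part iii: Convergence to the circle}\label{sec:round}

\noindent\textbf{Step 5: Limit flows consist of circles.}

\begin{theorem}[Gage \cite{Gag83,Gag84}]\label{gage}
A convex $C^2$ plane curve with length $L$ and enclosed area $A$ satisfies $\int\kappa^2\,ds\ge\pi L/A$. Equality holds only for circles.
\end{theorem}

Let $\sigma_i\to\infty$. By Lemma~\ref{bounds}, a subsequence of the flows $\gamma(\theta,\sigma_i+\sigma)$ converges smoothly on compact subsets of $S^1\times\mathbb R$. The limit $\bar\gamma$ obeys the same bounds for all $\sigma\in\mathbb R$. It is spacelike, it solves the NF up to tangential motion, and its time slices are embedded convex curves in $\Pi$. Every direction in $\Pi$ is tangent to such a curve, so $\Pi$ is spacelike. We regard $(\Pi,\langle\cdot,\cdot\rangle)$ as a Euclidean plane.

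The length and area of $\bar\gamma$ in this plane satisfy $L'=L-\int\kappa^2ds$ and $A'=2A-2\pi$. For $I=L^2/A$ this gives
\[
(\log I)'=-\frac2L\Big(\int\kappa^2\,ds-\frac{\pi L}{A}\Big)\le0 .
\]
Since $\log I$ is bounded, its derivative tends to zero along some sequence $\tau_j\to-\infty$. After passing to a subsequence, $\bar\gamma(\cdot,\tau_j)$ converges smoothly to a convex curve with equality in Theorem~\ref{gage}. Thus $I(\tau_j)\to4\pi$, and by monotonicity $I\le4\pi$ at all times. By the isoperimetric theorem, every $\bar\gamma(\cdot,\sigma)$ is a circle.

\medskip
\noindent\textbf{Step 6: The radius and the center.}

Let these circles have radius $R(\sigma)$ and center $q(\sigma)$. At the point with outward unit normal $\nu$, the NF reads
\[
R'+\langle q',\nu\rangle=-1/R+R+\langle q,\nu\rangle .
\]
So $q'=q$ and $(R^2-1)'=2(R^2-1)$. Both $q$ and $R$ are bounded, and hence $q=0$ and $R=1$.

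Every sequence $\gamma(\cdot,\sigma_i)$ therefore has a subsequence converging smoothly to the same limit. This limit is the unit circle about the origin of $\Pi$, parametrized by the polar angle of its projection. Hence $\gamma(\cdot,\sigma)$ converges smoothly to that circle. It remains only to prove the rate \eqref{rate}, which is done in Appendix~\ref{app:rate}.

\appendix

\section{Parabolic interior estimates}\label{app:interior}

We use two classical estimates for smooth solutions of scalar equations on $S^1\times[t_0,t_1)$, where $t_1\le\infty$ and $\alpha$ lies between positive constants. Write $\mathcal C^{l}$ for the parabolic H\"older space $C^{l,l/2}$. The conclusions hold uniformly on $S^1\times[\tau,t_1)$ for each $\tau>t_0$.

\begin{itemize}
\item \emph{De Giorgi--Nash} \cite[Chapter III, Theorem 10.1]{LSU68}. If $V_t=(\alpha V_\theta+f)_\theta$, with $V$ and $f$ bounded, then $V$ is bounded in $\mathcal C^\mu$ for some $\mu\in(0,1)$.
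\item \emph{Schauder} \cite[Chapter IV, Theorem 10.1]{LSU68}. Let $m\geq0$ be an integer. If $V_t=\alpha V_{\theta\theta}+f$, with $V$ bounded and $\alpha,f$ bounded in $\mathcal C^{m+\mu}$, then $V$ is bounded in $\mathcal C^{m+2+\mu}$.
\end{itemize}

\begin{proposition}\label{interior}
Let $U:S^1\times[t_0,t_1)\to\mathbb R^N$ be a smooth solution of
\[
U_t=\alpha(U,U_\theta)U_{\theta\theta}+f(U,U_\theta).
\]
Suppose that $(U,U_\theta)$ stays in a compact set, near which $f$ is smooth and $\alpha$ is scalar, smooth and positive. Then all derivatives of $U$ are bounded on $S^1\times[\tau,t_1)$ for each $\tau>t_0$.
\end{proposition}

\begin{proof}
Differentiating in $\theta$ and applying the first estimate to each component bounds $U_\theta$ in $\mathcal C^\mu$.

To get the same bound for $U$, let $0<t'-t\le1$ and put $D=U^i(\cdot,t')-U^i(\cdot,t)$ for a component $U^i$. Then $|D_\theta|\le C(t'-t)^{\mu/2}$. By the maximum principle, $D\le C(t'-t)$ at a maximum point of $U^i(\cdot,t)$, and $D\ge-C(t'-t)$ at a minimum point. Hence $|D|\le C(t'-t)^{\mu/2}$.

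So $(U,U_\theta)$ is bounded in $\mathcal C^\mu$. If it is bounded in $\mathcal C^{m+\mu}$, then so are $\alpha$ and $f$, and the second estimate bounds it in $\mathcal C^{m+1+\mu}$. Induction on $m$ finishes the proof.
\end{proof}

\section{Exponential convergence}\label{app:rate}

Apply a linear isometry of $\mathbb R^{n+2,k}$ taking $\Pi$ to the $xy$-plane. This preserves the NF and changes Euclidean norms by bounded factors. By the smooth convergence in Step 6, the new polar angle is a parameter for large $\sigma$; it defines $\varphi_\sigma$. The new functions $\rho$ and $h$ satisfy \eqref{system} with $\delta=1$, and both $w=\rho-1$ and $h$ tend to zero in every $C^m$.

Since $\alpha\to1$, Lemma~\ref{flat} applies with $\alpha_0=8/9$, and necessarily $\Lambda=0$. Thus
\begin{equation}\label{h-rate}
\|h\|_{C^m}\le C_me^{-2\sigma}.
\end{equation}
By \eqref{alpha}, $\alpha=1+2w$ up to terms of second order. Therefore
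\[
w_\sigma=w_{\theta\theta}+2w+f,
\]
where $f$ is a smooth function of $(w,w_\theta,w_{\theta\theta},h,h_\theta)$ that vanishes at the origin together with its differential. Fix $m$. By \eqref{interpolation} and \eqref{h-rate},
\begin{equation}\label{error}
\|f\|_{H^m}\le C\big(\|w\|_{C^{m+2}}^2+\|h\|_{C^{m+1}}^2\big)\le C\big(\|w\|_{L^2}^{3/2}+e^{-4\sigma}\big).
\end{equation}

The Fourier coefficients satisfy $w_j'=(2-j^2)w_j+f_j$. Put
\[
E_+=\sum_{|j|\le1}(1+j^2)^m|w_j|^2,\qquad
E_-=e^{-4\sigma}+\sum_{|j|\ge2}(1+j^2)^m|w_j|^2,
\]
and $E=E_++E_-$. Then $E\to0$, and \eqref{error} gives $\|f\|_{H^m}\le CE^{3/4}$. Hence
\[
E_+'\ge2E_+-CE^{5/4},\qquad E_-'\le-4E_-+CE^{5/4}.
\]
For large $\sigma$ we get $(E_+-E_-)'\ge2E-2CE^{5/4}\ge0$. Since $E_+-E_-\to0$, this forces $E_+\le E_-$, and so
\[
E_-'\le-4E_-+CE_-^{5/4}.
\]
The function $Y=E_-^{-1/4}$ therefore satisfies $Y'\ge Y-C$. It tends to infinity, so $Y\ge ce^\sigma$. Consequently $E\le2E_-\le Ce^{-4\sigma}$, and $\|w\|_{H^m}\le C_me^{-2\sigma}$.

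After enlarging the constants, these bounds hold on a time interval independent of $m$. Since $\gamma=(\omega,h)/(1+w)$, Sobolev's inequality and \eqref{h-rate} give \eqref{rate} with $C_\infty=(\omega,0)$. This completes the proof of Theorem~\ref{thm:space}. \qed

\begin{thebibliography}{Sun25b}

\bibitem[AB11]{AB11}
B.~Andrews and P.~Bryan, \emph{A comparison theorem for the isoperimetric profile under curve-shortening flow}, Comm. Anal. Geom. \textbf{19} (2011), 503--539.

\bibitem[AZ26]{AZ26}
B.~Andrews and Q.~Zhou, \emph{High codimension mean curvature flow of spacelike-convex submanifolds with one spacelike codimension}, arXiv:2602.19537.

\bibitem[Ang88]{Ang88}
S.~Angenent, \emph{The zero set of a solution of a parabolic equation}, J. Reine Angew. Math. \textbf{390} (1988), 79--96.

\bibitem[Gag83]{Gag83}
M.~E. Gage, \emph{An isoperimetric inequality with applications to curve shortening}, Duke Math. J. \textbf{50} (1983), 1225--1229.

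\bibitem[Gag84]{Gag84}
M.~E. Gage, \emph{Curve shortening makes convex curves circular}, Invent. Math. \textbf{76} (1984), 357--364.

\bibitem[GH86]{GH86}
M.~Gage and R.~S. Hamilton, \emph{The heat equation shrinking convex plane curves}, J. Differential Geom. \textbf{23} (1986), 69--96.

\bibitem[Gra87]{Gra87}
M.~A. Grayson, \emph{The heat equation shrinks embedded plane curves to round points}, J. Differential Geom. \textbf{26} (1987), 285--314.

\bibitem[Ham95]{Ham95}
R.~S. Hamilton, \emph{Isoperimetric estimates for the curve shrinking flow in the plane}, Modern Methods in Complex Analysis, Ann. of Math. Stud. 137, Princeton Univ. Press, 1995, 201--222.

\bibitem[H\"at15]{Hat15}
J.~H\"attenschweiler, \emph{Curve shortening flow in higher dimension}, Ph.D. thesis, ETH Z\"urich, 2015.

\bibitem[HM26]{HM26}
B.~Hu and X.~Ma, \emph{Weighted normalized curve shortening flow with applications in pseudo-Euclidean spaces}, arXiv:2609.24027.

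\bibitem[LSU68]{LSU68}
O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Transl. Math. Monogr. 23, Amer. Math. Soc., 1968.

\bibitem[Mat82]{Mat82}
H.~Matano, \emph{Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{29} (1982), 401--441.

\bibitem[MZ98]{MZ98}
F.~Merle and H.~Zaag, \emph{Optimal estimates for blowup rate and behavior for nonlinear heat equations}, Comm. Pure Appl. Math. \textbf{51} (1998), 139--196.

\bibitem[MB20]{MB20}
J.~Minar\v{c}\'{\i}k and M.~Bene\v{s}, \emph{Long-term behavior of curve shortening flow in $\mathbb R^3$}, SIAM J. Math. Anal. \textbf{52} (2020), 1221--1231.

\bibitem[Mra26]{Mra26}
A.~Mramor, \emph{On asymptotically conical curve shortening flows with convex projections}, arXiv:2609.28337.

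\bibitem[Sun24]{Sun24}
Q.~Sun, \emph{Curve shortening flow of space curves with convex projections}, arXiv:2410.08399.

\bibitem[Sun25a]{Sun25a}
Q.~Sun, \emph{Huisken's distance comparison principle in higher codimension}, arXiv:2509.16823.

\bibitem[Sun25b]{Sun25b}
Q.~Sun, \emph{Singularities of curve shortening flow with convex projections}, arXiv:2510.14863.

\bibitem[VZ26]{VZ26}
A.~A. Vogiatzi and Q.~Zhou, \emph{Spacelike curve shortening flow of entire graphs in pseudo-Euclidean spaces}, arXiv:2611.30208.

\end{thebibliography}

\end{document}
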